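\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\rc}{\operatorname{rcodim}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{$(0,1)$-Polytopes and Faces of Bounded Codimension
in Reflexive Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nagaoka and Tsuchiya asked whether every $(0,1)$-polytope is a facet of a
reflexive polytope. We show that almost none are, and that no bounded
codimension suffices: for large $d$, some $(0,1)$-simplex of dimension $d$
is not a face of any reflexive polytope of dimension less than
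$d+\log_2 d+\log_2\log_2 d-5$.
\end{abstract}

\section{Introduction}

\noindent
Reflexive polytopes, introduced by Batyrev \cite{B}, form a finite list in
each dimension. Nevertheless, Haase and Melnikov \cite{HM} proved that
every lattice polytope is a face of one of them, and they began the study
of how many additional dimensions this takes. For several families of
$(0,1)$-polytopes a single one is enough. This holds for order and chain
polytopes, for stable set polytopes of perfect graphs, and for edge
polytopes (see \cite{HT,NT} and the references there). Nagaoka and Tsuchiya
\cite[Question 0.1]{NT} asked whether it holds for all $(0,1)$-polytopes.

The lower bound of \cite{HM} rests on a volume bound for reflexive
polytopes. That bound is doubly exponential in the dimension, so it says
nothing about $(0,1)$-polytopes. Here we prove inequalities for faces in
which the double exponential depends only on the {\em codimension}. They
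come from applying an inequality of Averkov, Kr\"umpelmann and Nill
\cite{AKN} to linear relations among the vertices of a reflexive polytope
and of its dual.

The main result is Corollary \ref{main}: the answer to the question is
negative, and it remains negative if facets are replaced by faces of any
fixed codimension. For facets we also give explicit counterexamples in
every dimension $d\geq 6$, and we show that almost all $(0,1)$-polytopes
are counterexamples. We do not prove an upper bound matching Corollary
\ref{main}.

\section{Definitions and notation}

\noindent
Throughout, $M$ and $N$ are dual lattices of rank $n$ with pairing
$\la\cdot,\cdot\ra$. The standard basis vectors of a coordinate space are
$e_1,e_2,\ldots$. Two lattice polytopes are identified if an affine
isomorphism between the lattices in their affine hulls takes one to the
other. A {\em $(0,1)$-polytope} is the convex hull of a subset of
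$\{0,1\}^d\subset\Z^d$.

\begin{dfn}
{\rm (cf. \cite{B}) A lattice polytope $Q\subset M_\R$ with $0$ in its
interior is {\em reflexive} if all vertices of
\[ Q^*=\{u\in N_\R\mid \la x,u\ra\geq -1\ \mbox{for all}\ x\in Q\} \]
belong to $N$.}
\end{dfn}

\begin{rem}
{\rm In this case $Q^*$ is reflexive too, and $0$ is the only interior
lattice point of either polytope.}
\end{rem}

\begin{dfn}
{\rm The {\em reflexive codimension} $\rc P$ of a lattice polytope $P$ is
the least $k\geq0$ such that $P$ is a face of codimension $k$ of a
reflexive polytope. Thus $\dim P+\rc P$ is the reflexive dimension of
\cite{HM}.}
\end{dfn}

We shall bound $\rc P$ by means of two invariants. Assume $\dim P\geq1$,
and let $L_P$ be the lattice of integral vectors parallel to $P$.

\begin{dfn}
{\rm For a facet $G$ of $P$, let $\ell_G$ be the affine function on
$\aff P$ which vanishes on $G$, is nonnegative on $P$, and maps the lattice
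points of $\aff P$ onto $\Z$. Let $\bar\ell_G$ be its linear part. The
{\em step} of $P$ is
\[ \mu(P)=\min_{0\neq z\in L_P}\ \max_G\ |\bar\ell_G(z)|. \]}
\end{dfn}

\begin{dfn}
{\rm (cf. \cite{GH}) The {\em Fine radius} of $P$ is
\[ \rho(P)=\sup_{x\in P}\ \inf_{u}\ \Bigl(\la x,u\ra-
\min_{y\in P}\la y,u\ra\Bigr), \]
where $u$ runs over the integral linear functions which are not constant
on $P$.}
\end{dfn}

\begin{rem}\label{restrict}
{\rm Let $F$ be a face of a reflexive polytope $Q$, and let $G$ be a facet
of $F$. Some facet of $Q$ contains $G$ but not $F$. Denote the
corresponding vertex of $Q^*$ by $u_G$. Then
\[ \la x,u_G\ra+1=m_G\,\ell_G(x)\qquad (x\in\aff F) \]
for a positive integer $m_G$.}
\end{rem}

\begin{dfn}
{\rm Put $t_0=1$, and $s_j=t_{j-1}+1$, $t_j=t_{j-1}s_j$ for $j\geq1$. The
numbers $s_j=2,3,7,43,\ldots$ form the {\em Sylvester sequence}.}
\end{dfn}

\begin{rem}\label{sylv}
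{\rm Induction on $j$ gives
\[ t_j=s_1\cdots s_j,\qquad \frac1{s_1}+\cdots+\frac1{s_j}=1-\frac1{t_j},
\qquad t_j<2^{2^j}. \]}
\end{rem}

\section{Linear relations among vertices}

\noindent
The first statement is due to Averkov, Kr\"umpelmann and Nill \cite{AKN}.
We recall the proof, which combines arguments of Averkov \cite{A} and
Soundararajan \cite{S}.

\begin{prop}\label{akn}
Let $v_1,\ldots,v_{m+1}$ be the vertices of a lattice simplex whose
relative interior contains $0$ and no other lattice point. Let
$\lambda_1\geq\cdots\geq\lambda_{m+1}>0$ be the barycentric coordinates of
$0$. Then
\[ \lambda_1+\cdots+\lambda_j\leq 1-\frac1{t_j},\qquad j=0,\ldots,m. \]
\end{prop}

{\em Proof.} We first show that
\begin{equation}\label{ps}
\lambda_1\cdots\lambda_j\leq 1-(\lambda_1+\cdots+\lambda_j),
\qquad j=1,\ldots,m.
\end{equation}
For $z\in\R^j$ write $\sigma=z_1+\cdots+z_j$. The linear map
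$z\mapsto(z_i-\sigma\lambda_i)_{i\leq j}$ has determinant
$1-(\lambda_1+\cdots+\lambda_j)>0$. If (\ref{ps}) fails, the symmetric
parallelepiped given by $|z_i-\sigma\lambda_i|<\lambda_i$ has volume
greater than $2^j$. By Minkowski's theorem it contains an integral
$z\neq0$, and we may assume $\sigma\geq0$. Put $z_i=0$ for $i>j$. In
\[ -\sum_i z_iv_i=\sum_i\bigl((\sigma+1)\lambda_i-z_i\bigr)v_i \]
the coefficients on the right are positive and have sum $1$. So this
lattice point is $0$, and $z_i=\sigma\lambda_i$ for all $i$. Taking
$i=m+1$ gives $\sigma=0$, and then $z=0$, a contradiction.

Now suppose that $j$ is the first index for which the proposition fails.
By (\ref{ps}) and Remark \ref{sylv}, $\prod_{i=1}^j s_i\lambda_i<1$. Let
$l\leq j$ be the largest index with $\prod_{i=l}^j s_i\lambda_i<1$. Then
$\prod_{i=l}^q s_i\lambda_i<1$ for all $q$ with $l\leq q\leq j$. Using
$y-1\geq\log y$, and then summation by parts with the nonincreasing weights
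$\lambda_i$, we get
\[ \sum_{i=l}^j\Bigl(\frac1{s_i}-\lambda_i\Bigr)\geq
\sum_{i=l}^j\lambda_i\log\frac1{s_i\lambda_i}\geq0. \]
Adding the assertion for $l-1$ gives the assertion for $j$, a
contradiction. \hfill $\Box$

\begin{prop}\label{relation}
Let $Q\subset M_\R$ be reflexive, and let $V\subset M_\R$ be a linear
subspace of dimension $j<n$. Then $0$ is a convex combination
$\sum\lambda_iv_i$ of at most $n+1$ vertices of $Q$ such that
\[ \sum_{v_i\notin V}\lambda_i\geq\frac1{t_j}. \]
\end{prop}

{\em Proof.} The cone of nonnegative linear relations among the vertices of
$Q$ is generated by the relations of minimal support. Since $0$ is interior
to $Q$, this cone contains a relation involving every vertex. Hence some
relation $\sum\lambda_iv_i=0$ of minimal support involves a vertex outside
$V$. We normalize it by $\sum\lambda_i=1$.

By minimality, all linear relations among these $v_i$ are proportional.
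So they are the vertices of a simplex, and every proper subset of them is
linearly independent. In particular, at most $j$ of them lie in $V$. The
relative interior of the simplex contains $0$, and therefore lies in the
interior of $Q$. Thus Proposition \ref{akn} applies, and the vertices in
$V$ have total weight at most $1-1/t_j$. \hfill $\Box$

\begin{coro}\label{short}
A reflexive polytope $Q\subset M_\R$ has linearly independent vertices
$w_0,\ldots,w_{n-1}$ such that
\[ |\la w_j,u\ra|\leq(n+1)\,t_j\qquad\mbox{for all}\ u\in Q^*. \]
\end{coro}

{\em Proof.} Given $w_0,\ldots,w_{j-1}$, apply Proposition \ref{relation}
to their span $V$. Some vertex $w_j\notin V$ has weight
$\lambda\geq1/((n+1)t_j)$. For $u\in Q^*$, all terms of
\[ \sum_i\lambda_i\bigl(\la v_i,u\ra+1\bigr)=1 \]
are nonnegative. Hence $-1\leq\la w_j,u\ra\leq1/\lambda-1$. \hfill $\Box$

\section{Two inequalities for faces}

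\noindent
The vertices of $Q$ control the step of a face, and the vertices of $Q^*$
control its Fine radius.

\begin{prop}\label{step}
Let $F$ be a face of dimension $d\geq1$ and codimension $k$ of a reflexive
polytope $Q$. Then
\[ \mu(F)\leq(k+1)!\,(d+k+1)^{k+1}\,2^{2^{k+1}}. \]
\end{prop}

{\em Proof.} Here $n=d+k\geq k+1$. Take $w_0,\ldots,w_k$ from Corollary
\ref{short}, and put $H_j=(n+1)t_j$ and $H=H_0\cdots H_k$. Among the
vertices of $Q^*$ which correspond to facets containing $F$, choose
$y_1,\ldots,y_k$ whose common kernel in $M$ is $L_F$.

The integral matrix $(\la w_j,y_i\ra)$ has $k$ rows and $k+1$ columns, and
the entries of column $j$ have absolute value at most $H_j$. Apply Cramer's
rule to a minimal dependent set of columns. It gives an integral kernel
vector $c\neq0$ such that each nonzero $c_j$ is, up to sign, a minor of
order at most $k$ which avoids column $j$. (A minor of order zero is $1$.)
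Hence $|c_j|\leq k!\,H/H_j$.

The vector $z=\sum c_jw_j$ lies in $L_F$. It is nonzero, because the $w_j$
are linearly independent. By Remark \ref{restrict}, every facet $G$ of $F$
satisfies
\[ |\bar\ell_G(z)|\leq|\la z,u_G\ra|\leq\sum_j|c_j|H_j\leq(k+1)!\,H. \]
Finally, $t_0\cdots t_k<2^{2^{k+1}}$ by Remark \ref{sylv}. \hfill $\Box$

\begin{prop}\label{radius}
Under the same assumptions, $\rho(F)\leq t_k$.
\end{prop}

{\em Proof.} The linear functions which are constant on $F$ form a subspace
$W\subset N_\R$ of dimension $k<n$. Let $\sum\lambda_iu_i=0$ be the
relation which Proposition \ref{relation} gives for $Q^*$ and $W$. For
$x\in F$ we have
\[ 1=\sum_i\lambda_i\bigl(\la x,u_i\ra+1\bigr)\geq
\sum_{u_i\notin W}\lambda_i\Bigl(\la x,u_i\ra-\min_{y\in F}\la y,u_i\ra\Bigr). \]
The weights on the right have sum at least $1/t_k$. So one of the
differences is at most $t_k$. \hfill $\Box$

\medskip
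The second inequality is sharp for all $d$ and $k$. To see this we use
pyramids built from unit fractions, in the manner of \cite{ZPW} and
\cite{HM}.

\begin{coro}
If $R$ is a reflexive polytope of dimension $d\geq1$, then $\rc(t_kR)=k$.
\end{coro}

{\em Proof.} Evaluating at $x=0$ shows that $\rho(t_kR)\geq t_k$. Hence
$\rc(t_kR)\geq k$ by Proposition \ref{radius}.

For the converse we may assume $k\geq1$. Put
$f=-(t_k/s_1,\ldots,t_k/s_k)\in\Z^k$. Let $Q\subset\R^k\times\R^d$ be the
$k$-fold pyramid with base $\{f\}\times t_kR$ and apexes
$(e_1,0),\ldots,(e_k,0)$. A facet of $Q$ either omits one apex, or is the
pyramid over a facet of the base. By Remark \ref{sylv}, these facets are
given by $\la\cdot,u\ra\geq-1$, where, respectively,
\[ u=(s_je_j-e_1-\cdots-e_k,\,0),\qquad u=(-e_1-\cdots-e_k,\,b), \]
and $b$ is a vertex of $R^*$. These vectors are integral, so $Q$ is
reflexive. \hfill $\Box$

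\section{Simplices of large reflexive codimension}

\noindent
A $(0,1)$-polytope has Fine radius at most $1/2$, but its step can be very
large. We use the following theorem of Alon and V\~u \cite{AV}.

\begin{prop}\label{av}
The largest absolute value of an entry of $A^{-1}$, where $A$ runs over the
invertible $m\times m$ matrices with entries in $\{0,1\}$, is
$m^{(1/2+o(1))m}$.
\end{prop}

We convert one large entry into a column all of whose entries have large
denominators.

\begin{prop}\label{simplex}
For every sufficiently large $d$ there is a $(0,1)$-simplex $\Delta_d$ of
dimension $d$ with $\mu(\Delta_d)\geq d^{d/13}$.
\end{prop}

{\em Proof.} Put $m=\lfloor(d-3)/2\rfloor$. By Proposition \ref{av}, there
are an invertible $(0,1)$-matrix $A$ of order $m$ and an index $j$ such
that $A^{-1}e_j$ has an entry of absolute value at least $m^{m/3}$. The
kernel of $(A\mid e_j)$ is spanned by $(A^{-1}e_j,-1)$. Delete the columns
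at which this vector vanishes, and keep a maximal independent set of rows.
We obtain a $(0,1)$-matrix with $p\leq m+1$ columns and $p-1$ rows, whose
kernel is spanned by a rational vector $(a_1,\ldots,a_p)$. After scaling
and reordering,
\[ \min_i|a_i|=1,\qquad X:=a_1=\max_i|a_i|\geq m^{m/3}. \]

Adjoining a new unknown $y$ and an equation $y+x=0$, where $x$ is an old
unknown, preserves the $(0,1)$ form of the matrix. It appends to the kernel
vector the negative of one of its entries. After one such operation, both
$1$ and $-1$ occur as entries. We then append $d-p-1\geq p$ further entries
equal to $1$. The result is a $(d-1)\times d$ matrix whose kernel is
spanned by a vector $a\in\Q^d$. The numbers $|a_i|$ lie in $[1,X]$ and take
at most $p$ different values.

For $q=0,\ldots,p$, let $B_q$ be obtained by adding a last row with ones
in position $1$ and in $q$ of the last $p$ positions, and with zeros
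elsewhere. Then $B_qa=(X+q)e_d$. So $B_q$ is invertible, and
\[ B_q^{-1}e_d=\frac{a}{X+q}. \]
For $q\neq q'$ we have
\[ 0<\Bigl|\frac{a_i}{X+q}-\frac{a_i}{X+q'}\Bigr|\leq\frac pX. \]
Two different fractions with denominators less than $\sqrt{X/p}$ differ by
more than $p/X$. Hence, for each value of $|a_i|$, there is at most one $q$
for which the reduced denominator of $a_i/(X+q)$ is less than $\sqrt{X/p}$.
There are $p+1$ choices of $q$, so we can fix one for which all $d$
denominators are at least $\sqrt{X/p}$.

Let $v_1,\ldots,v_d$ be the columns of $B_q$, and put
$\Delta_d=\Conv(0,v_1,\ldots,v_d)$. Let $\beta_i(x)$ be the $i$-th
coordinate of $B_q^{-1}x$. For the facet $G_i$ opposite to $v_i$ we have
$\ell_{G_i}=h_i\beta_i$, where $h_i=\ell_{G_i}(v_i)$ is a positive integer.
Since $\ell_{G_i}(e_d)$ is an integer, $h_i\geq\sqrt{X/p}$.

Now let $0\neq z\in\Z^d$. We have $z=\sum\beta_i(z)v_i$, and the
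coordinates of the $v_i$ are $0$ or $1$. So $|\beta_i(z)|\geq1/d$ for some
$i$. Therefore
\[ \mu(\Delta_d)\geq\frac1d\sqrt{\frac Xp}\geq m^{m/6}d^{-3/2}
=d^{(1/12+o(1))d}, \]
which exceeds $d^{d/13}$ for large $d$. \hfill $\Box$

\begin{coro}\label{main}
For every sufficiently large $d$,
\[ \rc\Delta_d\geq\log_2d+\log_2\log_2d-5. \]
In particular, there is no $k$ such that every $(0,1)$-polytope is a face
of codimension at most $k$ of a reflexive polytope.
\end{coro}

{\em Proof.} Suppose that $k=\rc\Delta_d$ is smaller. Then
$2^{k+1}<\frac1{16}d\log_2d$, and Propositions \ref{simplex} and \ref{step}
give
\[ \tfrac1{13}\,d\log_2d\leq\log_2\mu(\Delta_d)\leq
\tfrac1{16}\,d\log_2d+O(\log^2d). \]
This is false for large $d$. \hfill $\Box$

\section{The case of facets}

\noindent
In codimension one there is a simpler obstruction, and it applies to small
and to familiar polytopes.

\begin{prop}\label{facet}
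Let $F$ be a facet of a reflexive polytope $Q$, with $\dim F\geq1$. Then
some point $x\in\aff F$ satisfies $\ell_G(x)\leq2$ for all facets $G$ of
$F$. In particular, if a convex combination of the functions $\ell_G$ is
constant, its value is at most $2$.
\end{prop}

{\em Proof.} Let $u$ be the vertex of $Q^*$ which equals $-1$ on $F$. Since
$0$ is interior to $Q$, some vertex $v$ of $Q$ has $j=\la v,u\ra\geq1$. The
point $x=-v/j$ lies in $\aff F$. By Remark \ref{restrict},
\[ m_G\,\ell_G(x)=1-\frac{\la v,u_G\ra}{j}\leq1+\frac1j\leq2. \]
As $m_G\geq1$, the assertion follows. \hfill $\Box$

\begin{coro}
For $d\geq6$ put $g(x)=x_1+x_2+x_3+2(x_4+\cdots+x_d)$. The $d$-dimensional
polytope
\[ \Conv\{x\in\{0,1\}^d\mid 2\leq g(x)\leq2d-5\} \]
is not a facet of a reflexive polytope.
\end{coro}

{\em Proof.} The hyperplane $g=2$ is spanned by the points $e_1+e_2$,
$e_1+e_3$, $e_2+e_3$, $e_4,\ldots,e_d$. The central symmetry of the cube
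takes it to the hyperplane $g=2d-5$. So $g-2$ and $2d-5-g$ are among the
functions $\ell_G$. Their average is $d-7/2>2$. \hfill $\Box$

\begin{coro}
For $m\geq11$, the spanning tree polytope of the complete graph $K_m$ is
not a facet of a reflexive polytope.
\end{coro}

{\em Proof.} For a set $S$ of six vertices put
$\ell_S(x)=5-\sum_{e\subset S}x_e$. This function is nonnegative on the
polytope and takes the value $1$ at some vertex. The face on which it
vanishes is the product of the spanning tree polytopes of $K_6$ and of the
contraction $K_m/S$. For a $2$-connected loopless multigraph with $r$
edges, the spanning tree polytope has dimension $r-1$. Hence this face is a
facet, and $\ell_S$ is one of the functions $\ell_G$. Since
$\sum_ex_e=m-1$, the average of the $\ell_S$ is the constant $5-30/m>2$.
\hfill $\Box$

\begin{coro}
The proportion of subsets of $\{0,1\}^d$ whose convex hull is a facet of a
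reflexive polytope tends to $0$ as $d\to\infty$.
\end{coro}

{\em Proof.} Let $d\geq8$. Select each point of the cube independently with
probability $1/2$, and let $P$ be the convex hull of the selected points.
For $w\in\{0,1\}^{d-1}$, call $\{w\}\times\{0,1\}$ the column over $w$.
Call $w$ {\em good} if the column over $w$ has no selected point, the
column over its first neighbour has two, and the column over each of its
other $d-2$ neighbours has at least one. This has probability
$2^{-4}(3/4)^{d-2}$.

Let $\ell_w$ be the affine function which equals $\sum_{i<d}|x_i-w_i|-1$ on
the cube. If $w$ is good, then $\ell_w$ is nonnegative on $P$ and vanishes
at $d$ affinely independent selected points. Suppose that $w$ and its
antipode $w'$ are both good. Then $\dim P=d$, and $\ell_w$, $\ell_{w'}$ are
among the functions $\ell_G$. Their average is $(d-3)/2>2$, so $P$ is not a
facet of a reflexive polytope.

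At most $d^2$ points lie within Hamming distance $2$ of a given antipodal
pair. So we can choose at least $2^{d-1}/d^2$ antipodal pairs such that the
balls of radius $1$ around all their points are disjoint. The events that
these points are good are independent. Hence the probability that no chosen
pair consists of two good points is at most
\[ \exp\Bigl(-\frac{2^{d-1}}{d^2}\cdot2^{-8}\Bigl(\frac9{16}\Bigr)^{d-2}\Bigr)
=\exp\Bigl(-\frac{(9/8)^{d-2}}{128\,d^2}\Bigr), \]
which tends to $0$. \hfill $\Box$

\medskip
By Cramer's rule, a $d$-dimensional $(0,1)$-polytope in $\R^d$ has step at
most $d!$. So Proposition \ref{step} cannot improve Corollary \ref{main} by
more than an additive constant. We expect that the leading term of that
corollary is the true one.

\begin{conj}
The largest reflexive codimension of a $(0,1)$-polytope of dimension $d$ is
$(1+o(1))\log_2d$.
\end{conj}

\end{document}
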